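\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Na}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\sd}{{\mathbf S}^{d-1}}
\newcommand{\K}{\kappa}
\newcommand{\dl}{\delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\Ces}{\sigma_{N,\kappa}^{\delta}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\title[Ces\`aro means for Dunkl--Hermite expansions]
{A short proof of the mixed norm estimates for Ces\`aro means of
Dunkl--Hermite expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boggarapu, Roncal and Thangavelu showed that the Ces\`aro means of order
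$\dl>(d+2\gamma-1)/2$ of Dunkl--Hermite expansions on $\R^d$, $d\ge2$, are
uniformly bounded on the mixed norm spaces $L^{p,2}$, $1<p<\infty$. We give a
short proof, which also covers $p=1$ and $p=\infty$. The problem is reduced to
an $L^1$ bound for one scalar kernel, and this bound is obtained from Cauchy's
formula, the Cauchy--Schwarz inequality and a Gaussian integral. Together with
the positivity of the intertwining operator, the same bound gives summability
in $L^p(\R^d,h_\K^2\,dx)$, $1\le p<\infty$, for every finite reflection group.
\end{abstract}

\maketitle

\section{Introduction and main results}

Dunkl \cite{Du} attached to each finite reflection group on $\R^d$ and each
multiplicity function $\K\ge0$ a commuting family of deformed partial
derivatives. The sum of their squares is the Dunkl Laplacian $\Delta_\K$. It is
symmetric with respect to a weight $h_\K^2$, which is homogeneous of some
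degree $2\gamma\ge0$ (definitions are recalled in Section \ref{sec:dunkl}).
R\"osler \cite{R1} constructed an orthonormal basis
$\{\Phi_{\mu,\K}\}_{\mu\in\Na^d}$ of $L^2(\R^d,h_\K^2\,dx)$ made of
eigenfunctions of the oscillator $-\Delta_\K+|x|^2$. These are the
\emph{Dunkl--Hermite functions}. The Ces\`aro means of order $\dl>0$ of the
corresponding expansion are
\[
\Ces f=\frac1{A_N^\dl}\sum_{|\mu|\le N}A_{N-|\mu|}^\dl\,
(f,\Phi_{\mu,\K})\,\Phi_{\mu,\K},
\qquad A_N^\dl=\binom{N+\dl}{N}.
\]

For $\K\equiv0$ one recovers the Hermite expansions. Their partial sums were
studied by Askey and Wainger \cite{AW}, and Thangavelu \cite{T1,T2} showed that
the critical index of summability is $(d-1)/2$ when $d\ge2$. The Dunkl case on
the line was treated by Ciaurri and Varona \cite{CV}. Radial functions lead to
Laguerre expansions, for which we refer to the recent work of Sharma, Sikora
and Thangavelu \cite{SST} and its references.

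For a general reflection group, Boggarapu, Roncal and Thangavelu \cite{BRT}
worked with mixed norms. Put
\[
D=d+2\gamma,\qquad d\omega(x')=h_\K^2(x')\,d\sigma(x'),
\]
where $\sigma$ is surface measure on the unit sphere $\sd$. Let $L^{p,q}$ be
the space of functions on $\R^d$ with finite norm
\[
\|f\|_{(p,q)}=\bigg(\int_0^\infty\Big(\int_{\sd}|f(rx')|^q\,d\omega(x')
\Big)^{p/q}r^{D-1}\,dr\bigg)^{1/p},
\]
with the usual changes for infinite exponents. The purpose of this paper is to
give a simple proof of the following result. For $1<p<\infty$ it is the main
theorem of \cite{BRT}.

\begin{thm}\label{main}
Let $d\ge2$, $\gamma\ge0$ and $\dl>\frac{d+2\gamma-1}{2}$. There is a constant
$C$ such that
\[
\|\Ces f\|_{(p,2)}\le C\|f\|_{(p,2)}
\]
for all $N\in\Na$, $1\le p\le\infty$ and $f\in L^{p,2}$. If $p<\infty$, then
$\Ces f\to f$ in $L^{p,2}$ as $N\to\infty$.
\end{thm}

The proof in \cite{BRT} goes through a vector-valued inequality for Laguerre
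expansions, stated there for $0\le\gamma\le\frac12$. That inequality is
obtained by analytic interpolation between the dimensions $d$ and $d+1$. The
argument needs a maximal estimate for Hermite--Riesz means, Gergen's comparison
of Riesz and Ces\`aro means, vector-valued theorems of Krivine and Rubio de
Francia, and Bessel and Laguerre functions of complex order. None of these is
used below, and no summability theorem is assumed, even for $\K\equiv0$.

Here is an outline of our proof. Mehler's formula for the Hermite functions
makes sense when the dimension is replaced by the real number $D$, and it then
defines a scalar Ces\`aro kernel $k_N$. By the Funk--Hecke formula, $|k_N|$
controls the action of $\Ces$ on $h$-harmonics of all degrees at once. So it
suffices to bound the $L^1$ norm of $k_N$. We write $k_N$ as a Cauchy integral,
cut the circle into dyadic arcs, and estimate each piece in $L^2$ with a
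Gaussian weight. This last step is explicit, since the product of two Mehler
kernels and a Gaussian is again a Gaussian.

Convergence in $L^p(\R^d,h_\K^2\,dx)=L^{p,p}$ was left open in \cite{BRT}. In
the above range of $\dl$ it follows from the same kernel bound, if we also use
R\"osler's positivity theorem \cite{R2}.

\begin{thm}\label{second}
Let $d$, $\gamma$ and $\dl$ be as in Theorem \ref{main}. The operators $\Ces$
are uniformly bounded on $L^{p,q}$ for $1\le p,q\le\infty$. If $p,q<\infty$,
then $\Ces f\to f$ in $L^{p,q}$ for every $f\in L^{p,q}$.
\end{thm}

Several of the ideas have earlier sources. Mehler's formula is combined with
the Funk--Hecke formula in \cite{BT,BRT}. Estimating dyadic pieces of a kernel
in $L^1$ through their $L^2$ norms goes back to Fefferman and Stein \cite{F}.
For related arguments for the harmonic oscillator see \cite{T2} and \cite{DOS};
the latter also uses heat kernels at complex times. Exponential weights are a
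familiar tool for heat kernels, see \cite{Da}. The use of positivity in Theorem
\ref{second} follows Xu's treatment \cite{X1} of Ces\`aro means on the sphere.
What we add is the direct estimate of $k_N$ in real dimension $D$, which makes
interpolation unnecessary.

Section \ref{sec:dunkl} lists the facts we need from Dunkl theory. In Section
\ref{sec:kernel} we introduce $k_N$ and state the $L^1$ bound, Proposition
\ref{prop:L1}. The theorems are deduced from it in Section \ref{sec:proofs},
and the proposition is proved in Section \ref{sec:prop}. A routine density
lemma is left to Section \ref{sec:technical}.

\subsubsection*{Notation}
The letters $C$ and $c$ denote positive constants which may vary from line to
line and depend only on $d$, $\dl$, the root system and $\K$. Points of $\R^d$
are written $x=rx'$ and $y=sy'$, with $r,s\ge0$ and $x',y'\in\sd$. Complex
powers are principal values.

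\section{The general Dunkl setting}\label{sec:dunkl}

Our general reference is \cite{DX}. Let $R$ be a root system in $\R^d$, with
positive roots $R_+$ and reflections $\sigma_\nu$, $\nu\in R$. Let
$\K:R\to[0,\infty)$ be invariant under these reflections, and put
\[
h_\K^2(x)=\prod_{\nu\in R_+}|\La x,\nu\Ra|^{2\K(\nu)},\qquad
\gamma=\sum_{\nu\in R_+}\K(\nu).
\]
The Dunkl operators and the Dunkl Laplacian are
\[
T_jf(x)=\partial_jf(x)+\sum_{\nu\in R_+}\K(\nu)\nu_j
\frac{f(x)-f(\sigma_\nu x)}{\La\nu,x\Ra},\qquad
\Delta_\K=\sum_{j=1}^dT_j^2.
\]
The intertwining operator $V_\K$ is the linear map on polynomials which
preserves homogeneous polynomials of each degree and satisfies $V_\K1=1$ and
$T_jV_\K=V_\K\partial_j$. The Dunkl kernel is given by the everywhere
convergent series
\begin{equation}\label{eq:E}
E_\K(\zeta x,y)=\sum_{n=0}^\infty\frac{\zeta^n}{n!}\,
V_\K\big[\La x,\cdot\Ra^n\big](y),\qquad\zeta\in\C.
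\end{equation}

The functions $\Phi_{\mu,\K}$ are real valued, and their linear span is the
space $\mathcal V$ of functions $P(x)e^{-|x|^2/2}$ with $P$ a polynomial
\cite[Section 3]{R1}. In particular, by H\"older's inequality, $\Ces$ is
defined on every $L^{p,q}$. The first of the two formulas we need is
\cite[Theorem 3.12]{R1}.

\begin{thm}[Mehler's formula]\label{th:Mehler}
There is a constant $c_\K>0$ such that, for $w\in\C$ with $|w|<1$,
\[
\sum_{\mu\in\Na^d}\Phi_{\mu,\K}(x)\Phi_{\mu,\K}(y)w^{|\mu|}
=c_\K(1-w^2)^{-D/2}e^{-\frac12\frac{1+w^2}{1-w^2}(|x|^2+|y|^2)}
E_\K\Big(\frac{2wx}{1-w^2},y\Big).
\]
\end{thm}

Let $\mathcal H_m$ be the space of $h$-harmonics of degree $m$, that is, of
restrictions to $\sd$ of homogeneous polynomials of degree $m$ annihilated by
$\Delta_\K$. Then $L^2(\omega)$ is the orthogonal sum of the spaces
$\mathcal H_m$, $m\ge0$. Let $P_m$ be the ultraspherical polynomial of degree
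$m$ and index $D/2-1$, normalized by $P_m(1)=1$. Since $D\ge2$,
\begin{equation}\label{eq:Pm}
|P_m(u)|\le1,\qquad -1\le u\le1,
\end{equation}
see \cite[Theorem 7.33.1]{Sz}; for $D=2$ one has
$P_m(\cos\theta)=\cos m\theta$. The second formula is due to Xu \cite{X2}, see
also \cite[Theorem 5.3.4]{DX}.

\begin{thm}[Funk--Hecke formula]\label{th:FH}
There is a constant $c_\K'>0$ such that, for every polynomial $g$ in one
variable, every $m\ge0$ and every $Y\in\mathcal H_m$,
\[
\int_{\sd}V_\K\big[g(\La x',\cdot\Ra)\big](y')\,Y(y')\,d\omega(y')
=c_\K'\,Y(x')\int_{-1}^1g(u)P_m(u)(1-u^2)^{\frac{D-3}2}\,du.
\]
\end{thm}

\section{Ces\`aro kernels and extension to real dimension}\label{sec:kernel}

With respect to $h_\K^2(y)\,dy$, the operator $\Ces$ has the symmetric kernel
\[
\Ces(x,y)=\frac1{A_N^\dl}\sum_{|\mu|\le N}A_{N-|\mu|}^\dl\,
\Phi_{\mu,\K}(x)\Phi_{\mu,\K}(y).
\]
For $|w|<1$, $r,s\ge0$ and $-1\le u\le1$, put
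\[
G_w(r,s,u)=(1-w^2)^{-D/2}\exp\Big(-\frac12\,\frac{1+w^2}{1-w^2}(r^2+s^2)
+\frac{2w}{1-w^2}\,rsu\Big),
\]
and define $k_N$ by
\begin{equation}\label{eq:kN}
(1-w)^{-\dl-1}G_w(r,s,u)=\sum_{N=0}^\infty A_N^\dl\,k_N(r,s,u)\,w^N.
\end{equation}
When $D$ is an integer, $k_N$ is a multiple of the Ces\`aro kernel for Hermite
expansions on $\R^D$.

\begin{lem}\label{lem:kernel}
The function $k_N(r,s,u)$ is a polynomial in $u$, and
\[
\Ces(rx',sy')=c_\K\,V_\K\big[k_N(r,s,\La x',\cdot\Ra)\big](y').
\]
\end{lem}

\begin{proof}
Expand the left side of \eqref{eq:kN} in powers of $u$. The term containing
$u^n$ is $O(w^n)$, so only the terms with $n\le N$ contribute to $k_N$. Next,
multiply Mehler's formula by $(1-w)^{-\dl-1}=\sum_jA_j^\dl w^j$. The left side
becomes $\sum_NA_N^\dl\Ces(x,y)w^N$. By \eqref{eq:E}, the right side becomes
$c_\K$ times the expansion just considered, with $u^n$ replaced by
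$V_\K[\La x',\cdot\Ra^n](y')$. Now compare the coefficients of $w^N$.
\end{proof}

Define
\[
\Lambda_N(r,s)=\int_{-1}^1|k_N(r,s,u)|\,(1-u^2)^{\frac{D-3}2}\,du.
\]
This function is symmetric in $r$ and $s$, because $G_w$ is. Both theorems rest
on the following estimate, which is proved in Section \ref{sec:prop}.

\begin{prop}\label{prop:L1}
Let $D\ge2$ be real and let $\dl>\frac{D-1}2$. Then
\[
\sup_{N\in\Na}\ \sup_{r\ge0}\int_0^\infty\Lambda_N(r,s)\,s^{D-1}\,ds<\infty.
\]
\end{prop}

\section{Mixed norm estimates: proofs of Theorems \ref{main} and
\ref{second}}\label{sec:proofs}

For fixed $N$, $r$ and $s$, consider the operator on the sphere
\[
K_{r,s}g(x')=\int_{\sd}\Ces(rx',sy')\,g(y')\,d\omega(y').
\]
In polar coordinates,
\begin{equation}\label{eq:polar}
\Ces f(r\,\cdot)=\int_0^\infty K_{r,s}\big[f(s\,\cdot)\big]\,s^{D-1}\,ds.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
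By Lemma \ref{lem:kernel} and Theorem \ref{th:FH}, $K_{r,s}$ acts on
$\mathcal H_m$ as multiplication by
\[
c_\K c_\K'\int_{-1}^1k_N(r,s,u)P_m(u)(1-u^2)^{\frac{D-3}2}\,du.
\]
By \eqref{eq:Pm} this number has modulus at most $C\Lambda_N(r,s)$, for every
$m$. Thus the norm of $K_{r,s}$ on $L^2(\omega)$ is at most $C\Lambda_N(r,s)$.
Minkowski's inequality, applied to \eqref{eq:polar}, gives
\[
\|\Ces f(r\,\cdot)\|_{L^2(\omega)}\le C\int_0^\infty\Lambda_N(r,s)\,
\|f(s\,\cdot)\|_{L^2(\omega)}\,s^{D-1}\,ds.
\]
By Proposition \ref{prop:L1}, the symmetry of $\Lambda_N$ and Schur's test, the
operator with kernel $\Lambda_N$ is bounded on $L^p((0,\infty),r^{D-1}dr)$,
uniformly in $N$ and in $1\le p\le\infty$. This is the required estimate.

For fixed $j$ we have $A_{N-j}^\dl/A_N^\dl\to1$, so $\Ces f\to f$ whenever
$f\in\mathcal V$. If $p<\infty$, then $\mathcal V$ is dense in $L^{p,2}$ by
Lemma \ref{lem:dense}, and the uniform bound extends the convergence to all of
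$L^{p,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
R\"osler's theorem \cite{R2} states that for each $y\in\R^d$ there is a
probability measure $\mathbb P_y$, supported in $\{\eta:|\eta|\le|y|\}$, such
that $V_\K P(y)=\int P\,d\mathbb P_y$ for all polynomials $P$. This formula
extends $V_\K$ to continuous functions, and by uniform approximation Theorem
\ref{th:FH} then holds for all $g\in C[-1,1]$. Lemma \ref{lem:kernel} gives
\[
|\Ces(rx',sy')|\le c_\K V_\K\big[\,|k_N(r,s,\La x',\cdot\Ra)|\,\big](y').
\]
Integrating in $y'$ and using Theorem \ref{th:FH} with $m=0$, we obtain
\[
\int_{\sd}|\Ces(rx',sy')|\,d\omega(y')\le C\Lambda_N(r,s).
\]
By symmetry the same bound holds for the integral in $x'$. Hence, by Schur's
test, the norm of $K_{r,s}$ on $L^q(\omega)$ is at most $C\Lambda_N(r,s)$ for
$1\le q\le\infty$. The rest of the previous proof now applies with
$L^q(\omega)$ in place of $L^2(\omega)$.
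\end{proof}

\section{Proof of Proposition \ref{prop:L1}}\label{sec:prop}

\subsection{A Gaussian integral}
Fix $r\ge0$ and put $\xi=(r,0)\in\R^2$. We regard $(s,u)$ as polar coordinates
for the point $z=(su,s\sqrt{1-u^2})$ of the half plane $\{z_2>0\}$. Then
$|z\mp\xi|^2=r^2+s^2\mp2rsu$, and
\[
dM(z):=z_2^{D-2}\,dz_1\,dz_2=s^{D-1}(1-u^2)^{\frac{D-3}2}\,ds\,du.
\]
So we have to show that $\|k_N\|_{L^1(M)}\le C$. In these coordinates
\[
G_w(z)=(1-w^2)^{-D/2}e^{-a(w)|z-\xi|^2-a(-w)|z+\xi|^2},\qquad
a(w)=\frac14\,\frac{1+w}{1-w},
\]
and for $|w|<1$ we have
\begin{equation}\label{eq:Rea}
\Re a(w)=\frac{1-|w|^2}{4|1-w|^2}>0.
\end{equation}

Let $\Re\alpha>0$ and $\Re\beta\ge0$. Completing the square in $z_1$ and
integrating in $z_1$ and $z_2$ separately, we find
\begin{equation}\label{eq:Gauss}
\int e^{-\alpha|z-\xi|^2-\beta|z+\xi|^2}\,dM(z)
=c_D\,(\alpha+\beta)^{-D/2}\exp\Big(-\frac{4\alpha\beta}{\alpha+\beta}\,r^2\Big),
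\end{equation}
where $c_D=\frac{\sqrt\pi}2\,\Gamma(\frac{D-1}2)$. The last exponential has
modulus at most $1$, because
\[
\Re\frac{\alpha\beta}{\alpha+\beta}
=\frac{|\beta|^2\Re\alpha+|\alpha|^2\Re\beta}{|\alpha+\beta|^2}\ge0.
\]

\begin{lem}\label{lem:pair}
Let $|w|<1$, $|v|<1$ and $0<\tau\le\min\{\Re a(w),\Re a(v)\}$. Then
\[
\Big|\int G_w(z)G_v(z)\,e^{\tau|z-\xi|^2}\,dM(z)\Big|
\le2^{D/2}c_D\,|1-w^2v^2|^{-D/2}.
\]
\end{lem}

\begin{proof}
We apply \eqref{eq:Gauss} with $\alpha=a(w)+a(v)-\tau$ and $\beta=a(-w)+a(-v)$,
both of which have positive real part. Then $\alpha+\beta=S-\tau$, where
\[
S=\frac12\,\frac{1+w^2}{1-w^2}+\frac12\,\frac{1+v^2}{1-v^2}
=\frac{1-w^2v^2}{(1-w^2)(1-v^2)}.
\]
Since $|S|\ge\Re S\ge2\tau$, we have $|S-\tau|\ge|S|/2$. So the modulus of the
integral is at most $c_D\,|(1-w^2)(1-v^2)S/2|^{-D/2}$, as claimed.
\end{proof}

\subsection{Decomposition of the Cauchy integral}
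Fix $N$ and put
\[
\ve=\frac1{N+2},\qquad\rho=1-\ve,\qquad w_\theta=\rho e^{i\theta}.
\]
Then $\rho\ge\frac12$, $\rho^{-N}\le e$ and $A_N^\dl\ge c\,\ve^{-\dl}$. The
identity $|1-be^{i\theta}|^2=(1-b)^2+4b\sin^2(\theta/2)$, used with $b=\rho$
and with $b=\rho^4$, gives
\begin{align}
c(\ve+|\theta|)\le|1-w_\theta|&\le\ve+|\theta|,&&|\theta|\le\pi,\label{eq:one}\\
|1-\rho^4e^{2i\psi}|&\ge c\big(\ve+\dist(\psi,\pi\Z)\big),&&\psi\in\R.
\label{eq:two}
\end{align}
The sets $I_j=\{\theta\in[-\pi,\pi]:2^j\ve\le\ve+|\theta|<2^{j+1}\ve\}$,
$j\ge0$, form a partition of $[-\pi,\pi]$. By \eqref{eq:kN} and Cauchy's
formula,
\begin{equation}\label{eq:Cauchy}
A_N^\dl k_N=\frac1{2\pi}\sum_{j\ge0}F_j,\qquad
F_j(z)=\int_{I_j}w_\theta^{-N}(1-w_\theta)^{-\dl-1}G_{w_\theta}(z)\,d\theta.
\end{equation}

Fix $j$, and put $t=2^j\ve$ and $\tau=\ve/(16t^2)$. For $\theta\in I_j$,
\eqref{eq:Rea} and \eqref{eq:one} show that
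\[
\Re a(w_{\pm\theta})\ge\tau,\qquad
\big|w_\theta^{-N}(1-w_\theta)^{-\dl-1}\big|\le Ct^{-\dl-1}.
\]
Write $|F_j|^2=F_j\overline{F_j}$ as a double integral over $I_j\times I_j$,
noting that $\overline{G_{w_\phi}}=G_{w_{-\phi}}$. We multiply by
$e^{\tau|z-\xi|^2}$ and integrate first in $z$. This is allowed, since for
fixed $N$ the integrand is bounded by a multiple of $e^{-\tau|z-\xi|^2}$. Lemma
\ref{lem:pair}, with $w=w_\theta$ and $v=w_{-\phi}$, yields
\[
\int|F_j|^2e^{\tau|z-\xi|^2}\,dM\le Ct^{-2\dl-2}\int_{I_j}\int_{I_j}
\big|1-\rho^4e^{2i(\theta-\phi)}\big|^{-D/2}\,d\theta\,d\phi.
\]
Here $|I_j|\le2t$, and $\psi=\theta-\phi$ satisfies $|\psi|\le\min\{4t,2\pi\}$.
The map $\psi\mapsto\dist(\psi,\pi\Z)$ does not increase absolute values, and it
is an isometry on each of eight intervals that cover $[-2\pi,2\pi]$. By
\eqref{eq:two} and the hypothesis $D\ge2$, the double integral is therefore at
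most
\[
Ct\int_0^{4t}\frac{d\psi}{(\ve+\psi)^{D/2}}
\le Ct\,\ve^{1-D/2}\int_0^{4t}\frac{d\psi}{\ve+\psi}
\le C(1+j)\,t\,\ve^{1-D/2}.
\]
On the other hand, \eqref{eq:Gauss} with $\beta=0$ gives
$\int e^{-\tau|z-\xi|^2}dM=c_D\tau^{-D/2}=Ct^D\ve^{-D/2}$. Hence, by the
Cauchy--Schwarz inequality,
\begin{align*}
\|F_j\|_{L^1(M)}^2
&\le\int e^{-\tau|z-\xi|^2}\,dM\int|F_j|^2e^{\tau|z-\xi|^2}\,dM\\
&\le C(1+j)\,t^{D-1-2\dl}\ve^{1-D}
=C(1+j)\,2^{j(D-1-2\dl)}\ve^{-2\dl}.
\end{align*}
Returning to \eqref{eq:Cauchy} and using $A_N^\dl\ge c\,\ve^{-\dl}$, we
conclude that
\[
\|k_N\|_{L^1(M)}\le C\sum_{j\ge0}(1+j)^{1/2}\,2^{-j(\dl-\frac{D-1}2)}.
\]
The series converges because $\dl>\frac{D-1}2$, and $C$ depends on neither $N$
nor $r$. Proposition \ref{prop:L1} is proved. \qed

\section{A technical result}\label{sec:technical}

The following lemma was used only to pass from uniform bounds to convergence.
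For $q=2$ and $1<p<\infty$ it is contained in \cite[Section 2.4]{BT}. We
include the classical argument by moments.

\begin{lem}\label{lem:dense}
The space $\mathcal V$ is dense in $L^{p,q}$ for $1\le p,q<\infty$.
\end{lem}

\begin{proof}
Every bounded linear functional on $L^{p,q}$ has the form
$f\mapsto\int fg\,h_\K^2\,dx$ with $g\in L^{p',q'}$, where $p'$ and $q'$ are
the conjugate exponents \cite{BP}. Suppose that such a functional vanishes on
$\mathcal V$, and put $\varphi=g\,e^{-|x|^2/2}h_\K^2$. By H\"older's
inequality, $e^{b|x|}\varphi\in L^1(\R^d,dx)$ for every $b>0$, so the Fourier
transform of $\varphi$ is entire. All moments of $\varphi$ vanish, so this
entire function is zero. Thus $g=0$ almost everywhere, and the Hahn--Banach
theorem finishes the proof.
\end{proof}

\end{document}
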